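\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\dz}[1]{\langle #1\rangle}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[A Balian-Low theorem for unions of intervals]{A quantitative Balian-Low theorem\\ for unions of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate how well the generator of a Gabor Riesz basis and its Fourier transform can be concentrated on sets $S$ and $K$. The bound of Nitzan and Olsen extends to unions of intervals in arbitrary position. As a consequence, the exponent $|S||K|$ in Nazarov's inequality improves to $(|S||K|)^{1/2}$ if one of the sets is an interval, or if both have at most exponentially many components. The power $1/2$ is optimal.
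\end{abstract}

\maketitle

\section{Introduction}

For $g\in L^2(\R)$, consider the Gabor system
\[
G(g):=\{e^{2\pi i lt}g(t-k)\}_{(k,l)\in\Z^2}.
\]
By the Balian-Low theorem \cite{Ba,Da,Lo}, if $G(g)$ is a Riesz basis, then $tg(t)$ and $\xi\hat g(\xi)$ cannot both belong to $L^2(\R)$. To measure concentration on two measurable sets $S,K\subset\R$, put
\[
\E(g;S,K):=\int_{\R\setminus S}|g(t)|^2\dif t+\int_{\R\setminus K}|\hat g(\xi)|^2\dif\xi .
\]
Nitzan and Olsen \cite{NO} proved that every generator of a Riesz basis satisfies
\begin{equation}\label{NO}
\E\big(g;[-R,R],[-L,L]\big)\geq\frac{c}{RL},\qquad R,L\geq1,
\end{equation}
with $c>0$ determined by the Riesz basis bounds. This estimate has since been carried over to rectangles in $\R^d$ by Temur \cite{Te}, and to finite Gabor systems by Nitzan and Olsen \cite{NO2} and by Northington and Park \cite{NP}. Each of these results concerns a single interval, or box, on either side.

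For other sets, the best estimate known to us is Nazarov's uncertainty principle \cite{Na}: there is an absolute constant $C_0$ such that
\begin{equation}\label{nazarov}
\|f\|_2^2\leq C_0e^{C_0|S||K|}\,\E(f;S,K)
\end{equation}
for all $f\in L^2(\R)$ and all sets $S,K$ of finite measure. Nitzan and Olsen asked what form \eqref{nazarov} takes for generators of Gabor Riesz bases \cite[Section 5]{NO}.

Our first result contains \eqref{NO} as the case $n=m=1$. It places no restriction on the positions of the intervals.

\begin{theorem}\label{intervals}
Let $G(g)$ be a Riesz basis and let $n,m,R,L\geq1$. If $S$ is covered by $n$ intervals of length $R$, and $K$ by $m$ intervals of length $L$, then
\[
\E(g;S,K)\geq\frac{e^{-C(n+m)}}{RL},
\]
where $C$ depends only on the Riesz basis bounds.
\end{theorem}

From this we deduce a version of \eqref{nazarov} with a square root in the exponent. We write $S_\delta=\{t:\operatorname{dist}(t,S)\leq\delta\}$.

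\begin{theorem}\label{measure}
Let $G(g)$ be a Riesz basis and let $S,K$ be measurable sets with $1\leq|S|,|K|<\infty$. The following hold with $C$ depending only on the Riesz basis bounds.
\begin{itemize}
\item[(i)] For every $0<\delta\leq1$,
\[
\E(g;S,K)\geq\delta^3e^{-C\sqrt{|S_\delta||K_\delta|}}.
\]
\item[(ii)] If $S$ and $K$ are unions of at most $n$ intervals, of any lengths, then
\[
\E(g;S,K)\geq n^{-3}e^{-C\sqrt{|S||K|}}.
\]
\item[(iii)] If one of the sets is a union of at most $n$ intervals and the other is arbitrary, then
\[
\E(g;S,K)\geq e^{-Cn}e^{-C\sqrt{|S||K|}}.
\]
\end{itemize}
\end{theorem}

In particular, the inequality
\begin{equation}\label{clean}
\E(g;S,K)\geq e^{-C\sqrt{|S||K|}}
\end{equation}
holds if both sets consist of at most $\exp\sqrt{|S||K|}$ intervals, or if one of them consists of at most $\sqrt{|S||K|}$ intervals. We do not know whether it holds with no restriction on either set (see Section \ref{open}).

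In view of \eqref{NO}, one might expect a lower bound of order $1/(|S||K|)$ in place of \eqref{clean}. This fails even when $S$ is an interval, and the power $1/2$ is the correct one.

\begin{theorem}\label{sharp}
For every $0<\alpha<1$ there exists $g\in L^2(\R)$ such that $G(g)$ is a Riesz basis and, for infinitely many integers $R$, there is a union $K$ of $R$ unit intervals with
\begin{equation}\label{small}
\E\big(g;[-R,R],K\big)<\exp(-R^\alpha).
\end{equation}
\end{theorem}

Hence neither $n+m$ in Theorem \ref{intervals}, nor the square roots in Theorem \ref{measure}, can be replaced by a smaller power, even if $C$ is allowed to depend on $g$.

In Section \ref{prelim} we collect some background and prove a lemma on the argument of the Zak transform. The three theorems are proved in Sections \ref{first}, \ref{second} and \ref{third}. In Section \ref{related} we relate them to other Balian-Low type results and give an example for orthonormal bases.

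\section{Preliminaries}\label{prelim}

We write $e(s)=e^{2\pi is}$, $\sinc s=\sin(\pi s)/(\pi s)$ and $Q=[0,1)^2$, and let $\dz{x}$ be the distance from $x$ to $\Z$. Translations and modulations are denoted by $T_af(t)=f(t-a)$ and $M_bf(t)=e(bt)f(t)$, and $\hat f(\xi)=\int f(t)e(-\xi t)\dif t$. The positive constants $c,C$ may change from line to line.

\subsection{The Zak transform}
The facts in this subsection and the next can be found in \cite[Chapter 8]{Gr}. The Zak transform
\[
Zf(x,y)=\sum_{k\in\Z}f(x-k)e(ky)
\]
is unitary from $L^2(\R)$ onto $L^2(Q)$. It is quasi-periodic:
\[
Zf(x,y+1)=Zf(x,y),\qquad Zf(x+1,y)=e(y)Zf(x,y).
\]
Moreover,
\begin{equation}\label{zak}
\begin{gathered}
Z(T_af)(x,y)=Zf(x-a,y),\qquad Z(M_bf)(x,y)=e(bx)Zf(x,y-b),\\
Z\hat f(x,y)=e(xy)Zf(-y,x).
\end{gathered}
\end{equation}
Thus the norm $\|f\|_Z:=\|Zf\|_{L^\infty}$ is invariant under translations, modulations and the Fourier transform, and $\|f\|_2\leq\|f\|_Z$. If $\chi,\hat\chi\in L^1(\R)$, then $\chi f=\int\hat\chi(b)M_bf\dif b$, and therefore
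\begin{equation}\label{multiplier}
\|\chi f\|_Z\leq\|\hat\chi\|_1\|f\|_Z .
\end{equation}

\subsection{Riesz bases}
A complete system $\{f_j\}$ is a Riesz basis with bounds $0<A\leq B<\infty$ if
\[
A\sum|a_j|^2\leq\Big\|\sum a_jf_j\Big\|^2\leq B\sum|a_j|^2,\qquad\{a_j\}\in\ell^2 .
\]
The system $G(g)$ has this property exactly when
\begin{equation}\label{bounds}
A\leq|Zg|^2\leq B\quad\text{almost everywhere.}
\end{equation}

\subsection{Arguments of quasi-periodic functions}
The proof of \eqref{NO} rests on the fact that the argument of $Zg$ has a jump on every grid whose steps are reciprocals of large integers \cite[Lemmas 1 and 2]{NO}. Our steps will come from the pigeonhole principle, so we need this fact for arbitrary steps. The integer $\nu$ below is familiar from lattice computations of Chern numbers; see \cite{FHS}.

\begin{lemma}\label{jump}
Suppose that $g$ satisfies \eqref{bounds}, and let $a,b>0$ with $ab\leq1/2$. Let $X$ and $Y$ be the subsets of $Q$ on which
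\[
|Z(T_ag-g)|\geq\sqrt A/2\qquad\text{and}\qquad|Z(M_bg-g)|\geq\sqrt A/2,
\]
respectively. Then $|X|+|Y|\geq ab/4$.
\end{lemma}

\begin{proof}
The functions $U=Z(T_ag)/Zg$ and $V=Z(M_bg)/Zg$ are $\Z^2$-periodic and non-zero almost everywhere. By \eqref{zak},
\[
V(x,y)U(x,y-b)=e(ab)\,U(x,y)V(x-a,y).
\]
Write $U=|U|e(u)$ and $V=|V|e(v)$, where $u$ and $v$ take values in $(-1/2,1/2]$. Then
\[
\nu(x,y):=ab+u(x,y)-u(x,y-b)+v(x-a,y)-v(x,y)
\]
is an integer with $|\nu|\leq2$. By periodicity, its integral over $Q$ is $ab$. Hence $\nu\neq0$ on a subset of $Q$ of measure at least $ab/2$.

Off $X$ we have $|U-1|<1/2$, and so $|u|<1/12$. Likewise, $|v|<1/12$ off $Y$. If all four values of $u$ and $v$ in the definition of $\nu$ are this small, then $|\nu|<1$, that is, $\nu=0$. It follows that $2|X|+2|Y|\geq ab/2$.
\end{proof}

\section{Proof of Theorem \ref{intervals}}\label{first}

\subsection{Almost periods}
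We look for a modulation which is not too small and which changes $Zg$ very little, apart from an error controlled by the mass of $g$ outside $S$.

\begin{lemma}\label{period}
Let $0<\theta\leq1$ and $\varepsilon>0$, and let $S$ be covered by $n$ intervals of length $R$. Suppose that $\|g\|_Z\leq1$ and $\|g\|_{L^2(\R\setminus S)}\leq\varepsilon$. Then there is a number $b$ with
\[
\frac{(c\theta)^{7n}}{R}\leq b\leq\frac1{2R},
\]
where $c>0$ is absolute, such that
\[
M_bg-g=h_1+h_2,\qquad\|h_1\|_Z\leq\theta,\quad\|h_2\|_2\leq3\varepsilon .
\]
\end{lemma}

\begin{proof}
On $L^2(\R)$, consider the modulation invariant norm
\[
\|f\|_*=\inf\big\{\|f_1\|_Z+\varepsilon^{-1}\|f_2\|_2:\ f=f_1+f_2\big\}.
\]
Let $\beta(t)=\max(1-|t|,0)$. The functions $\beta_j(t)=\beta(t/R-j)$, $j\in\Z$, form a partition of unity. Let $J$ be the set of $j$ for which $\beta_j$ is not identically zero on $S$, and put $\chi=\sum_{j\in J}\beta_j$. Then $|J|\leq3n$, $0\leq\chi\leq1$, and $\chi=1$ on $S$. Since $\chi g=g-(1-\chi)g$, we have $\|\chi g\|_*\leq2$.

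Set $C_1=\|(\hat\beta)'\|_1$, so that $2\leq C_1<\infty$. By \eqref{multiplier} and a change of variables, for $b\geq0$,
\[
\|M_b(\beta_jg)-e(bRj)\beta_jg\|_Z\leq\|\hat\beta(\cdot-bR)-\hat\beta\|_1\leq C_1bR .
\]
Put $b_0=\theta/(12C_1nR)$ and $w(b)=\sum_{j\in J}e(bRj)\beta_jg$. For $0\leq b\leq b_0$ we obtain
\begin{equation}\label{approx}
\|M_b(\chi g)-w(b)\|_*\leq\theta/4,
\end{equation}
and so $\|w(b)\|_*\leq3$.

The functions $w(b)$ lie in a space of real dimension at most $6n$. By comparing volumes, a ball of radius $3$ in this space contains at most $N:=\lceil25/\theta\rceil^{6n}$ points at mutual distances at least $\theta/4$. Hence two of the numbers $0,b_0/N,2b_0/N,\dots,b_0$, say $b'<b''$, satisfy $\|w(b'')-w(b')\|_*<\theta/4$.

The difference $b=b''-b'$ belongs to $[b_0/N,b_0]$, and thus to the required range. By \eqref{approx} and the invariance of the norm, $\|M_b(\chi g)-\chi g\|_*<\theta$. Consequently,
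\[
M_b(\chi g)-\chi g=h_1+h,\qquad\|h_1\|_Z\leq\theta,\quad\|h\|_2\leq\varepsilon .
\]
It remains to take $h_2=h+M_b((1-\chi)g)-(1-\chi)g$.
\end{proof}

\subsection{Proof of Theorem \ref{intervals}}
\begin{proof}
After dividing $g$ by $\sqrt B$, we may assume that $B=1$. Let $\theta=\sqrt A/4$ and take any $\varepsilon>\E(g;S,K)^{1/2}$. Lemma \ref{period}, applied to $(g,S)$ and to $(\hat g,K)$, gives numbers $b$ and $a$, respectively, with
\[
\frac{(c\theta)^{7(n+m)}}{RL}\leq ab\leq\frac14 .
\]
The Fourier transform of $T_ag-g$ is $-M_{-a}(M_a\hat g-\hat g)$. By the invariance of $\|\cdot\|_Z$ and $\|\cdot\|_2$, both $T_ag-g$ and $M_bg-g$ therefore have decompositions $h_1+h_2$ as in Lemma \ref{period}.

On each of the sets $X$ and $Y$ of Lemma \ref{jump}, the corresponding function $h_2$ satisfies $|Zh_2|\geq\theta$. As $Z$ is unitary, Chebyshev's inequality gives
\[
\frac{ab}{4}\leq|X|+|Y|\leq\frac{18\varepsilon^2}{\theta^2}.
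\]
The theorem follows on letting $\varepsilon^2$ decrease to $\E(g;S,K)$.
\end{proof}

\section{Proof of Theorem \ref{measure}}\label{second}

\subsection{Reducing the number of intervals}
Applying \eqref{nazarov} locally in frequency, we show that $K$ may be replaced by a small number of long intervals.

\begin{lemma}\label{reduce}
Let $g\in L^2(\R)$ and $\delta>0$, and suppose that $S_\delta$ and $K$ have finite measure. For all integers $N,k\geq1$ there is a union $K'$ of at most $N$ intervals of length $6k/\delta$ such that
\[
\int_{\R\setminus K'}|\hat g|^2\leq Ce^{C|S_\delta||K|/N}\Big(\E(g;S,K)+e^{-k}\|g\|_2^2\Big),
\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
Put $L=k/\delta$. Let $\hat\phi(\xi)$ be a constant multiple of $\sinc^k(2\xi/L)$, normalized by $\|\phi\|_2=1$. Then $\phi$ is supported on $[-\delta,\delta]$. Since $\sinc u\geq2/\pi$ for $|u|\leq1/2$,
\begin{equation}\label{tail}
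\int_{|\xi|>L}|\hat\phi|^2\leq\Big(\frac\pi2\Big)^{2k}\int_{|u|>2}\frac{\dif u}{(\pi u)^{2k}}\leq4^{1-2k}\leq e^{-k}.
\end{equation}

For $s\in\R$, let $K(s)=K\cap[s-L,s+L]$, and let $H$ be the set of $s$ for which $|K(s)|>|K|/N$. A subset of $H$ with mutual distances greater than $2L$ has at most $N$ points. Choose a maximal one, and let $K'$ be the union of the closed intervals of length $6L$ centered at its points. Then $[\xi-L,\xi+L]$ is disjoint from $H$ whenever $\xi\notin K'$.

Let $f=g\mathbf 1_S$, and note that $\int_{\R\setminus K}|\hat f|^2\leq2\E(g;S,K)$. The function $f_s=f*M_s\phi$ vanishes off $S_\delta$, and $\hat f_s(\xi)=\hat f(\xi)\hat\phi(\xi-s)$. For $s\notin H$, inequality \eqref{nazarov} with the sets $S_\delta$ and $K(s)$ gives
\[
\|f_s\|_2^2\leq C_0e^{C_0|S_\delta||K|/N}\Big(\int_{\R\setminus K}|\hat f_s|^2+\int_{|\xi-s|>L}|\hat f_s|^2\Big).
\]
We integrate over $s\notin H$ and use \eqref{tail} on both sides, to get
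\[
(1-e^{-k})\int_{\R\setminus K'}|\hat f|^2\leq C_0e^{C_0|S_\delta||K|/N}\Big(2\E(g;S,K)+e^{-k}\|g\|_2^2\Big).
\]
Since $\|\hat g-\hat f\|_2^2\leq\E(g;S,K)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{measure}}
\begin{proof}
Write $\E=\E(g;S,K)$, and recall that $\|g\|_2^2\leq B$.

(i) We may assume that $S_\delta$ and $K_\delta$ have finite measure. Let $N=\lceil\sqrt{|S_\delta||K_\delta|}\,\rceil$ and $k\geq1$. Apply Lemma \ref{reduce} twice, the second time with the roles of time and frequency interchanged. This gives sets $S'$ and $K'$, each a union of at most $N$ intervals of length $6k/\delta$, such that
\[
\E(g;S',K')\leq e^{CN}(\E+e^{-k}).
\]
By Theorem \ref{intervals}, there is a constant $C_2=C_2(A,B)>0$ for which
\begin{equation}\label{allk}
\E+e^{-k}\geq\frac{\delta^2e^{-C_2N}}{k^2},\qquad k=1,2,\dots
\end{equation}
Choose $k=12+\lceil2C_2N+4\log(1/\delta)\rceil$. Then $e^{-k/2}\leq1/(2k^2)$ and $e^{-k/2}\leq\delta^2e^{-C_2N}$, so $e^{-k}$ is at most half of the right-hand side of \eqref{allk}. As $k^2\leq CN^2/\delta$, this proves (i).

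(ii) Take $\delta=1/n$ in (i), and note that $|S_\delta|\leq|S|+2\leq3|S|$ and $|K_\delta|\leq3|K|$.

(iii) By symmetry, we may assume that $S$ is the union of intervals. Let $\delta=1/n$ and $N=n+\lceil\sqrt{|S||K|}\,\rceil$, and apply Lemma \ref{reduce} only once. We get $\E(g;S,K')\leq e^{CN}(\E+e^{-k})$. The set $S$ is covered by $N$ intervals of length $|S|\leq N^2$, and $K'$ by $N$ intervals of length $6kN$. Theorem \ref{intervals} thus gives $\E+e^{-k}\geq e^{-CN}/k$ for all $k\geq1$. Taking $k$ to be a large multiple of $N$, we conclude that $\E\geq e^{-CN}$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{third}

We first join the functions $1$ and $e(-x)$ by a path of trigonometric polynomials with few frequencies. Since the winding numbers differ, a zero must occur along the path, but small values will be confined to an exponentially short interval. We then insert this path into a Zak transform.

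\subsection{Sparse trigonometric polynomials}
The next lemma combines two standard devices: the random choice of a small set with small Fourier coefficients (see, e.g., \cite{AR}), and the splitting of an interval of integers into blocks according to digits. The second device lets different scales share their frequencies.

\begin{lemma}\label{sparse}
Let $d\geq1$ and $N\geq2$ be integers. There are real trigonometric polynomials $D_1,\dots,D_N$ of period $1$, with at most $CdN^{1+1/d}$ frequencies altogether, such that
\begin{equation}\label{Dj}
\begin{gathered}
0\leq D_j(x)\leq\min\big(2d,\,106\cdot4^jx^2\big),\\
D_j(x)\geq1/4\quad\text{if}\quad2^{-j-1}\leq|x|\leq1/2 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
For each $l\geq1$ we first find $q\leq Cl$ and $\lambda_1,\dots,\lambda_q\in\{1,\dots,2^{l+1}\}$ such that
\[
\rho_l(x):=\frac1q\sum_{r=1}^q(1-\cos2\pi\lambda_rx)\geq\frac14\quad\text{if}\quad2^{-l-1}\leq|x|\leq\frac12 .
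\]
Choose the $\lambda_r$ independently and uniformly at random. For $x$ in this range, the mean of $e(\lambda_rx)$ has modulus at most $1/(2^{l+2}|x|)\leq1/2$. By Hoeffding's inequality, $\rho_l(x)<3/8$ with probability at most $e^{-q/128}$. Since $|\rho_l'|\leq2^{l+2}\pi$, it suffices to have $\rho_l\geq3/8$ on a net of $C2^l$ points. This happens with positive probability when $q$ is a large multiple of $l$. We fix one such $\rho_l$ for each $l$, and note that
\[
0\leq\rho_l(x)\leq\min(2,\,8\pi^24^lx^2).
\]

Let $k=\lceil N^{1/d}\rceil$. Given $1\leq j\leq N$, put $j_r=k^r\lfloor j/k^r\rfloor$ for $0\leq r<d$, and $j_d=0$. Then $j_0=j$, and the differences $l_r=j_r-j_{r+1}$ satisfy $0\leq l_r\leq k^{r+1}$. Define
\[
D_j(x)=\sum_{r:\ l_r>0}\rho_{l_r}\big(2^{j_{r+1}}x\big).
\]
The numbers $j_r$ occurring in this sum are distinct, so $D_j(x)\leq\frac43\cdot8\pi^24^jx^2$. The term with index $r$ is at least $1/4$ when $2^{-j_r-1}\leq|x|\leq2^{-j_{r+1}-1}$, and these ranges cover $2^{-j-1}\leq|x|\leq1/2$. This gives \eqref{Dj}.

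Finally, the term with index $r$ is determined by $j_r$, which is a positive multiple of $k^r$ not exceeding $N$. As $j$ varies, there are thus at most $N/k^r$ such terms, each with at most $Ck^{r+1}$ frequencies. Summing over $r$, we get at most $CdkN$ frequencies.
\end{proof}

\begin{lemma}\label{path}
Let $d\geq1$ and $N\geq2$ be integers. There is a set $\Lambda\subset\Z$ with $|\Lambda|\leq CdN^{1+1/d}$, and a family $P(\cdot,u)$, $0\leq u\leq1$, of trigonometric polynomials with frequencies in $\Lambda$, such that
\begin{itemize}
\item[(a)] $P(x,0)=1$ and $P(x,1)=e(-x)$;
\item[(b)] $|P|\leq2d+1$, and $P$ is Lipschitz in $u$ with constant $CdN$;
\item[(c)] $|P(x,u)|\geq1/100$ whenever $\dz{x}\geq2^{-N}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $2\leq j\leq N$, put
\[
p_j(x)=D_j(x)-\tfrac18+i\sin(2\pi2^{j-2}x).
\]
Let $P$ be the polygonal path with vertices
\[
1,\quad p_N,\quad p_{N-1},\quad\dots,\quad p_2,\quad-e(-x),\quad ie(-x),\quad e(-x),
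\]
where equal time is spent on each edge. Only (c) needs to be checked. Let $|x|\leq1/2$.

On the first edge, the real part is at least $1/8$ if $|x|\geq2^{-N}$. On the last two edges, the modulus is at least $1/\sqrt2$.

Consider the edge from $p_{j+1}$ to $p_j$. By \eqref{Dj}, both real parts are at least $1/8$ if $2^j|x|\geq1/2$, and at most $-1/16$ if $2^j|x|\leq1/100$. For the remaining $x$, both imaginary parts have the sign of $x$ and modulus at least $2^j|x|\geq1/100$.

On the edge from $p_2$ to $-e(-x)$, both real parts are at least $1/8$ if $|x|\geq3/8$, and at most $-1/16$ if $|x|\leq1/400$. For the remaining $x$, the imaginary part is $\sin2\pi x$, which has modulus at least $1/100$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
\begin{proof}
Choose $d$ with $\alpha(1+2/d)<1$. Put $c_0=1/200$ and $c_1=2d+2$, and let
\[
\G=\{g\in L^2(\R):\ c_0\leq|Zg|\leq c_1\ \text{almost everywhere}\}.
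\]
This is a non-empty closed subset of $L^2(\R)$, whose members generate Riesz bases. For each integer $R_0$, consider the set of $g\in\G$ that satisfy \eqref{small} for some integer $R\geq R_0$ and some union $K$ of $R$ unit intervals. This set is open in $\G$. By Baire's theorem, it suffices to show that it is dense.

We work with the unitary operator $W\colon L^2(\R)\to L^2(Q)$ given by
\[
Wf(x,y):=e(-xy)Zf(x,y)=\sum_{l\in\Z}\hat f(y+l)e(lx),
\]
where the second equality follows from \eqref{zak}. Note that $Wf(x,y+1)=e(-x)Wf(x,y)$.

Fix $g\in\G$ and $0<\tau<1$. On $Q$, write $Wg=\exp\varphi$, where $\varphi$ is bounded and $\log c_0\leq\operatorname{Re}\varphi\leq\log c_1$. Multiply $\varphi$ by $(1-\sigma)\mathbf 1_{[\sigma,1-\sigma]^2}$ with $\sigma>0$ small, mollify, exponentiate, and take a Fej\'er mean in $x$ of high order $D$. This yields a smooth function $H$ on $[0,1]^2$, which is a trigonometric polynomial of degree at most $D$ in $x$, and numbers $0<\eta\leq c_0$ and $0<s<\tau^2$, such that
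\[
\|H-Wg\|_{L^2(Q)}<\tau,\qquad c_0+\eta\leq|H|\leq c_1-\eta,
\]
and $H(x,y)=1$ for $y\notin(s,1-s)$. From now on, constants may depend on $d$, $H$ and $s$, but not on the large integer $N$.

Take $P$ and $\Lambda$ from Lemma \ref{path}, and define $f$ by
\[
Wf(x,y)=\begin{cases}H(x,y),&0\leq y\leq1-s,\\ P\big(x,(y-1+s)/s\big),&1-s\leq y\leq1.\end{cases}
\]
Then $\|f-g\|_2\leq(1+c_1)\tau$. By (a) and (b), the function $Wf$ is Lipschitz in $y$ on all of $\R$, with constant $CN$. Moreover, $\hat f$ is supported on $\Lambda'+[0,1]$, where $\Lambda'=\Lambda\cup\{-D,\dots,D\}$. Put $R=\lceil N^{1+2/d}\rceil$. For large $N$, the set $\Lambda'+[-1,2]$ is contained in a union $K$ of $R$ unit intervals.

Next, we localize $f$ in time. Let
\[
\omega(y)=\kappa\sinc^4(Ry/4)\sinc^{2R}(y/2),
\]
with $\kappa$ chosen so that $\int\omega=1$. The product of the two powers is bounded below by an absolute constant for $|y|\leq1/R$, so $\kappa\leq CR$. Hence
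\[
\int_\R|y|\,\omega(y)\dif y\leq\frac CR,\qquad\int_{|y|>1}\omega(y)\dif y\leq C2^{-R}.
\]
Define $f_1$ by $\hat f_1=\hat f*\omega$. Since $\hat\omega$ is supported on $[-R,R]$, so is $f_1$. Off $K$ we have $\hat f_1=\hat f*(\omega\mathbf 1_{|y|>1})$, and therefore
\[
\E\big(f_1;[-R,R],K\big)\leq C4^{-R}.
\]
Furthermore, $Wf_1$ is the convolution of $Wf$ with $\omega$ in the variable $y$, which gives $|Wf_1-Wf|\leq CN/R$. This is less than $\eta$ for large $N$. Consequently, $|Wf_1|\leq c_1$ everywhere and, by (c), $|Wf_1|\geq c_0$ when $\dz{x}\geq2^{-N}$.

Finally, define $f_2$ by setting $Wf_2=1$ on the part of $Q$ where $\dz{x}<2^{-N}$, and $Wf_2=Wf_1$ on the rest of $Q$. Then $f_2\in\G$ and $\|f_2-f_1\|_2^2\leq C2^{-N}$. As $R^\alpha=o(N)$, for all large $N$ we obtain
\[
\E\big(f_2;[-R,R],K\big)\leq C2^{-N}<\exp(-R^\alpha)
\]
and $\|f_2-g\|_2\leq(2+c_1)\tau$. Since $\tau$ was arbitrary, this proves the density.
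\end{proof}

\section{The theorems in comparison to related results}\label{related}

\subsection{The classical and $(p,q)$ Balian-Low theorems}
It is shown in \cite{NO} that \eqref{NO} implies both the classical Balian-Low theorem and Gautam's $(p,q)$ version \cite{Ga}. Hence so does Theorem \ref{intervals}. Those results measure decay with distance from the origin. Theorem \ref{measure} also restricts decay after rearrangement.

\begin{proposition}
Let $G(g)$ be a Riesz basis. Let $\{a_j\}_{j\geq1}$ and $\{b_j\}_{j\geq1}$ be the decreasing rearrangements of $\{\|g\|_{L^2(k,k+1)}\}_{k\in\Z}$ and $\{\|\hat g\|_{L^2(k,k+1)}\}_{k\in\Z}$. If $p,q>0$ and
\[
a_j=O(e^{-j^p}),\qquad b_j=O(e^{-j^q}),
\]
then $1/p+1/q\geq2$.
\end{proposition}

\begin{proof}
Theorem \ref{measure}(i), with $\delta=1$, gives
\[
\sum_{j>n}a_j^2+\sum_{j>m}b_j^2\geq e^{-C\sqrt{nm}}.
\]
For $n=\lceil N^{1/p}\rceil$ and $m=\lceil N^{1/q}\rceil$, the left-hand side is $O(e^{-N})$. Now let $N\to\infty$.
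\end{proof}

\subsection{Orthonormal bases}
In \cite{NO}, estimate \eqref{NO} is shown to be sharp up to a logarithm. The next example shows that the factor $1/(RL)$ in Theorem \ref{intervals} is attained up to a constant when $R=L$. It also shows that there is no polynomial lower bound in terms of $|S||K|$, even for orthonormal bases. The function is the well-known orthonormalized Gaussian. It is studied in \cite{Ja}, and its inverse-square decay in phase space appears in \cite{RZE}.

\begin{proposition}\label{onb}
There is an orthonormal basis $G(g)$ such that
\[
\E\big(g;[-R,R],[-L,L]\big)\leq C(R^{-2}+L^{-2}),\qquad R,L\geq1 .
\]
Moreover, there are finite unions of intervals $S=K$, of arbitrarily large measure, for which
\[
\E(g;S,K)\leq C\exp\big(-c(|S||K|)^{1/4}\big).
\]
\end{proposition}

\begin{proof}
Let $\gamma(t)=e^{-\pi t^2}$. By Jacobi's triple product formula,
\[
Z\gamma(x,y)=ce^{-\pi x^2}\prod_{j\geq1}\big(1+e^{-\pi(2j-1-2x)}e(y)\big)\big(1+e^{-\pi(2j-1+2x)}e(-y)\big).
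\]
Define $g$ by $Zg=Z\gamma/|Z\gamma|$. Then $G(g)$ is an orthonormal basis. By \eqref{zak} we have $\hat g=g$, and in particular $g$ is even.

Let $0\leq x<1/2$, $\Delta=1/2-x$ and $r=e^{-2\pi\Delta}$. The product formula gives
\[
Zg(x,y)=\Big(\frac{1+re(y)}{1+re(-y)}\Big)^{1/2}h_x(y),
\]
where $h_x$ is periodic, analytic, and bounded uniformly in $x$ for $|\operatorname{Im}y|\leq1/3$. For $|\operatorname{Im}y|\leq\Delta/2$, both $|1+re(\pm y)|$ are comparable to $\Delta+\dz{\operatorname{Re}y-1/2}$. In this strip the first factor is therefore analytic and bounded, and its logarithmic derivative is
\[
\pi i\Big(1-\frac{1-r^2}{(1+re(y))(1+re(-y))}\Big).
\]
Hence the integrals of $|\partial_yZg|$ over a period of the lines $\operatorname{Im}y=\pm\Delta/2$ are bounded uniformly in $x$. The Fourier coefficients of $Zg(x,\cdot)$ are the values $g(x-k)$. Shifting the contour and integrating by parts, we find that
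\[
|g(t)|\leq\frac{C}{1+|t|}\,e^{-\pi|t|\dz{t-1/2}}\quad\text{almost everywhere.}
\]

Thus $\int_k^{k+1}|g|^2\leq C(1+|k|)^{-3}$, which proves the first claim. For the second, let
\[
S=K=\{t:\ |t|\leq e^N,\ |t|\dz{t-1/2}\leq N\},\qquad N\geq1 .
\]
Then $N\leq|S|\leq CN^2$ and $\E(g;S,K)\leq Ce^{-2N}$.
\end{proof}

\section{Open problems}\label{open}

Does \eqref{clean} hold for all measurable sets with $1\leq|S|,|K|<\infty$? By approximation, this amounts to removing the factor $n^{-3}$ from Theorem \ref{measure}(ii).

In the proof of Theorem \ref{sharp}, the ratio $B/A$ grows as $\alpha$ tends to $1$. What is the best power of $|S||K|$ in \eqref{clean} when this ratio is prescribed? For orthonormal bases and unrestricted sets, Proposition \ref{onb} shows that it is at least $1/4$.

\end{document}
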